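\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\T}{{\bf T}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\bH}{{\bf H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[KAM tori]{Invariant tori for R\"ussmann non-degenerate hamiltonians coupled to a single thermostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real-analytic integrable hamiltonian, weakly coupled to the Nos\'e, logistic or Winkler thermostat, is shown to have KAM tori as soon as its own frequency map is R\"ussmann non-degenerate. This holds at every temperature that admits an elliptic thermostatic equilibrium, outside a set of Hausdorff dimension zero. It removes from a theorem of Butler the non-degeneracy hypothesis on the coupled system. The tori fill nearly all of a region whose width is a power of $1/\ln Q$, where $Q$ is the thermostat mass. Examples show that neither the remaining non-degeneracy hypothesis nor the exceptional temperatures can be dropped. For harmonic oscillators with distinct frequencies, which are degenerate, the tori are shown to have Gibbs probability tending to $1$. The same is true at low temperature near a non-resonant minimum of a mechanical system, with no assumption of integrability or of large mass.
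\end{abstract}

\maketitle

\section{Introduction}

A deterministic thermostat is a device for computing Gibbs--Boltzmann averages from a single orbit. It succeeds only if the thermostated flow is ergodic, and a positive-measure set of invariant tori rules this out. This paper asks how little must be assumed of a hamiltonian for such tori to exist.

\subsection{Thermostated mechanics}

Let $H:T^*M\to\R$ be a real-analytic hamiltonian with $n$ degrees of freedom. A thermostat of mass $Q=\eps^{-2}$ and temperature $T$ adds a conjugate pair $(s,S)\in\R^+\times\R$, with total energy
\begin{equation}\label{eq:H}
\bH=H(q,p/s)+Q\,F(s,S/Q)+T\ln s,\qquad F=\tfrac12\Omega_2(s)S^2+O(S^3).
\end{equation}
Here $F$ is real analytic and $\Omega_2>0$. This form includes the generalized variable-mass thermostats of order $2$ of \cite{B4}. Nos\'e's thermostat \cite{No} has $F=S^2/2$. The logistic thermostat \cite{TBS} also has constant $\Omega_2$. For Winkler's thermostat \cite{Wi} and its generalizations, $\Omega_2$ is a multiple of $s^{2-2/\mathrm e}$ with a parameter $\mathrm e>0$.

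Put $\rho=p/s$ and $\xi=\eps S$. For Nos\'e's thermostat, the projection $(q,p,s,S)\mapsto(q,\rho,\xi)$ is a diffeomorphism on each level of $\bH$. It carries orbits to orbits of the Nos\'e--Hoover equations \cite{Ho}
\begin{equation}\label{eq:NH}
\dot q=H_\rho,\qquad \dot\rho=-H_q-\eps\xi\rho,\qquad \dot\xi=\eps(\rho\cdot H_\rho-T),
\end{equation}
which preserve the Gibbs density $\exp(-n(H+\xi^2/2)/T)$.

\subsection{KAM tori}

By a \emph{KAM torus} we mean an invariant, real-analytic, Lagrangian torus on which the flow is conjugate to a linear flow with Diophantine frequencies. An analytic map from a connected set to $\R^d$ is \emph{R-non-degenerate} if its image lies in no proper linear subspace.

Legoll, Luskin \& Moeckel found invariant tori of \eqref{eq:NH}, for large $Q$, for the harmonic oscillator with one degree of freedom \cite{LLM1}. They then treated other systems with one degree of freedom under a twist condition \cite{LLM2}, which Butler verified for a large analytic class \cite{B3}. For integrable systems with $n>1$, the averaged equations have $n$ first integrals \cite{LLM2}. Mechanical systems on flat tori have invariant tori at high temperature \cite{B2}. The closest earlier result is the main theorem of \cite{B4}, which we now recall.

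\subsubsection{Thermostating integrable hamiltonians}

Let $H=G(I)$ in analytic angle-action variables $(\theta,I)\in\T^n\times B$, where $B\subset\R^n$ is a simply connected domain and $2\pi I_j=\oint p\,dq$. Write
\[
\omega=dG,\qquad Z=I\cdot\p_I,\qquad \kappa=ZG,\qquad B^+=\{I\in B:\kappa>0,\ Z\kappa>0\}.
\]
The function $\kappa$ is the orbit mean of $p\cdot H_p$. The thermostatic equilibria at temperature $T$ are the points with $S=0$ and $\kappa(I(q,\rho))=T$. They are elliptic when $I\in B^+$.

In this notation, \cite[Theorem 1.3]{B4} gives a positive-measure set of invariant tori for all large $Q$, provided that the re-scaled frequency map
\begin{equation}\label{eq:rescaled}
(I,s)\longmapsto s^{-1}\Bigl(\omega(I),\sqrt{\Omega_2(s)\,Z\kappa(I)}\Bigr),\qquad I\in B^+,\quad \kappa(I)=T,
\end{equation}
is R-non-degenerate. Ellipticity is implicit there, since the last component must be real. It is also shown in \cite{B4} that the hypothesis can be achieved by perturbing $H$.

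This hypothesis is stronger than R-non-degeneracy of $\omega$, and it can fail at all temperatures. With Nos\'e's thermostat it fails whenever $n=1$, because $\kappa(I)=T$ then fixes $I$.\footnote{The end of \cite[\S4.5]{B4} suggests otherwise, but both components of \eqref{eq:rescaled} are then constant multiples of $1/s$.} It also fails for $G=\bigl(I_1+(I_2^2+I_3^2)^{1/2}\bigr)^2$, where $\omega_1=\sqrt{Z\kappa}$.

\begin{definition}
A point $I_0\in B^+$ is a \emph{KAM point} if there is a $b>0$ with the following property. For $T=\kappa(I_0)$ and $r=(\ln Q)^{-b}$, the KAM tori of $\bH$ cover a fraction of the volume of
\[
\mathcal N_r=\{\,|I(q,\rho)-I_0|\le r,\ |s-1|\le r,\ |\xi|\le r\,\}
\]
that tends to $1$ as $Q\to\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume that $\omega=dG$ is R-non-degenerate and that $\Omega_2$ is not a constant multiple of $s^2$. Then almost every point of $B^+$ is a KAM point. Moreover, every $T\in\kappa(B^+)$ outside a set of Hausdorff dimension zero is the temperature of a KAM point. In particular, for each such $T$ there is a $Q_o$ such that $\bH$ has a positive-measure set of KAM tori for every $Q>Q_o$.
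\end{theorem}

The condition on $\Omega_2$ holds for all the thermostats named above. The condition on $\omega$ involves neither the thermostat nor the temperature. It is the condition under which $H$ itself keeps invariant tori under all small perturbations \cite{Ru,Se}. Theorem~\ref{thm:point} is a criterion at a single temperature, valid for every $\Omega_2$, which contains the existence statement of \cite[Theorem 1.3]{B4}.

Projecting the tori gives the following.

\begin{corollary}
For Nos\'e's thermostat, $T$ as in Theorem~\ref{thm:main} and all large $Q$, the invariant tori of \eqref{eq:NH} fill a set of volume at least $c(\ln Q)^{-b(n+1)}$, with $c>0$.
\end{corollary}

The set $\kappa(B^+)$ is often nearly all of $\R^+$. Suppose that $B$ contains a ray $\{tI:t>0\}$ on which $G$ is bounded below and $G(tI)/\ln t\to\infty$ as $t\to\infty$. Minimizing $G(tI)-T\ln t$ shows that $\kappa(B^+)$ omits at most countably many $T>0$.

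One would like a theorem with no non-degeneracy hypothesis and no exceptional temperatures. Each of these two strengthenings is false.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item There is a real-analytic, completely integrable $H$ on $T^*\R^2$, with fibre-wise super-linear growth and elliptic thermostatic equilibria at all temperatures, such that $\bH$ has no KAM torus for any $T$, $Q$ and $F$.
\item There is a real-analytic $H=G(I)$ on a toroidal cylinder in $T^*\T^2$, with $\det d^2G\ne0$ and $1\in\kappa(B^+)$, such that Nos\'e's thermostat at $T=1$ has no compact invariant set of positive measure, for any $Q$.
\end{enumerate}
\end{proposition}

\subsubsection{Harmonic oscillators and low temperatures}

The most important degenerate systems are the harmonic oscillators, which \cite{B4} leaves aside. When frequencies coincide, symmetry already prevents ergodicity \cite{LLM2,FMF}. The next theorem treats all other frequency vectors, resonant or not.

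Let $H=\frac12|p|_q^2+V(q)$ be real analytic, and let $q_0$ be a non-degenerate local minimum of $V$ with normal frequencies $\omega=(\omega_1,\dots,\omega_n)$. Let ${\bf P}_T$ be the normalized Gibbs measure on $O\times\R$, where $O$ is a small, fixed neighbourhood of $(q_0,0)$. If $H$ is quadratic, let $O$ be the whole phase space.

\begin{theorem}\label{thm:low}
The flow \eqref{eq:NH} has a union of invariant $(n+1)$-tori whose ${\bf P}_T$-measure tends to $1$ in each of the following cases:
\begin{enumerate}
\item $H$ is quadratic, the $\omega_j$ are distinct, and $T/Q\to0$;
\item $k\cdot\omega\neq0$ for all $k\in\Z^n$ with $0<\sum|k_j|\le4$, the mass $Q$ is fixed and avoids at most $n-1$ exceptional values, and $T\to0$.
\end{enumerate}
\end{theorem}

In case (2), $H$ need not be integrable and $Q$ need not be large.

\subsection{Outline}

\S2 puts $\bH$ in an exact slow-fast form. \S3 contains the main new ingredient: the averaged thermostat inherits non-degeneracy from $H$ at all but isolated temperatures. \S4 proves Theorem~\ref{thm:main}. \S5 proves Theorem~\ref{thm:low} and Proposition~\ref{prop:sharp}. \S6 supplies the KAM theorem used in \S4 and \S5.

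\section{Integrable Hamiltonians}

With the above normalization of the actions, the closed form $p\,dq-I\,d\theta$ has no periods. It therefore equals $dW$ for an analytic function $W(\theta,I)$, as in \cite{LLM2,B4}.

\subsection{Re-scalings}

\begin{lemma}\label{lem:exact}
Evaluate $\theta$, $I$ and $W$ at $(q,\rho)$, and put $J=sI$ and $\sigma=\eps(S-W)$. In the coordinates $(\theta,J,s,\sigma)$ the symplectic form is $dJ\wedge d\theta+\eps^{-1}d\sigma\wedge ds$. For any hamiltonian $H(\theta,I)$,
\begin{equation}\label{eq:exact}
\bH=H(\theta,J/s)+T\ln s+\eps^{-2}F\bigl(s,\eps\sigma+\eps^2W(\theta,J/s)\bigr).
\end{equation}
If $H=G(I)$, then $\bH=\bH_0+\eps P$, where $P$ is analytic in all variables, including $\eps$ at $0$, and
\[
\bH_0=G(J/s)+T\ln s+\tfrac12\Omega_2(s)\sigma^2 .
\]
\end{lemma}

\begin{proof}
We have $p\,dq+S\,ds=s(I\,d\theta+dW)+S\,ds=J\,d\theta+(S-W)\,ds+d(sW)$. The rest is substitution.
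\end{proof}

The Poisson bracket is thus $\{\ ,\ \}_{J,\theta}+\eps\{\ ,\ \}_{\sigma,s}$. The \emph{Lie transform} generated by $\chi$ is the time-one map that acts by $f\mapsto f+\{f,\chi\}+\cdots$.

\subsection{Angle-action variables for the thermostat}

\begin{lemma}\label{lem:aa}
Let $\mathcal E(J,s,\sigma)$ be analytic. Suppose that $(\phi,K)$ are angle-action variables for $\mathcal E(J,\cdot,\cdot)$ on an annulus, analytic in $J$, with $2\pi K=\oint\sigma\,ds$. Then there is an analytic $\psi(J,K,\phi)\in\R^n$ such that the substitution $\theta=\vartheta+\psi/\eps$ brings the symplectic form to
\begin{equation}\label{eq:form}
dJ\wedge d\vartheta+\eps^{-1}dK\wedge d\phi .
\end{equation}
If $s$ and $\sigma$ depend on $J$ only through a linear form $a\cdot J$, then $\psi$ may be taken parallel to $a$.
\end{lemma}

\begin{proof}
For fixed $J$ the form $\sigma\,ds-K\,d\phi$ is exact. Hence $\sigma\,ds-K\,d\phi=dY+\psi\cdot dJ$ with $Y$ and $\psi$ single-valued, and $d\sigma\wedge ds=dK\wedge d\phi+d\psi\wedge dJ$. In the last case, take $Y$ to depend on $J$ only through $a\cdot J$.
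\end{proof}

\section{Single Thermostats}

\subsection{The averaged thermostat}

Fix $I_0\in B^+$ and $T_0=\kappa(I_0)$. Put
\[
x=\ln s,\qquad U(J,x)=G(e^{-x}J),\qquad m(x)=e^x\Omega_2(e^x)^{-1/2}.
\]
Then $U_x=-\kappa$ and $U_{xx}=Z\kappa$, evaluated at $I=e^{-x}J$. For $(T,J)$ near $(T_0,I_0)$, the potential $U+Tx$ has a non-degenerate minimum at a point $x=X(T,J)$ near $0$, with value $\Lambda(T,J)$. Define the analytic coordinate $y=y(T,J,x)$ by
\[
U+Tx=\Lambda+y^2/2,\qquad y_x>0 .
\]
The words \emph{even} and \emph{odd} refer to $y$. The oval $\bH_0=E$ has action
\begin{equation}\label{eq:K}
K=\frac1\pi\int m\sqrt{2(E-U-Tx)}\,dx=\frac1\pi\int_{-\varrho}^{\varrho}m\,x_y\sqrt{\varrho^2-y^2}\,dy,
\end{equation}
where $\varrho^2=2(E-\Lambda)$. This is analytic in $(T,J,E)$ up to $E=\Lambda$, and $K_E>0$. Its inverse $E=h_T(J,K)$ is analytic near $(T,J,K)=(T_0,I_0,0)$.

Write $\nabla$ for the gradient in $(J,K)$, and $\p_c=c\cdot\p_J$. From \eqref{eq:K}, the map \eqref{eq:rescaled} is the restriction of $\nabla h_T$ to $K=0$. We shall use all of $\nabla h_T$.

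\begin{theorem}\label{thm:bertrand}
Under the hypotheses of Theorem~\ref{thm:main}, the temperatures $T$ near $T_0$ at which $\nabla h_T$ is R-degenerate form a discrete set. There are none unless $\Omega_2$ is a multiple of a power of $s$.
\end{theorem}

This is an analogue of Bertrand's theorem on central forces, whose use for verifying non-degeneracy is well known \cite{FK,BFS}. Here the unknown function has $n$ variables, and the linear relation to be excluded may vary with $T$. The first step is the classical Abel inversion from the theory of isochronous potentials. Let $\Phi(J,x)=\int_0^xm\,\p_JU\,dx\in\R^n$.

\begin{lemma}\label{lem:even}
The identity $\p_ch_T+c_0\,\p_Kh_T=0$ holds if and only if $c\cdot\Phi+c_0y$ is even for every $J$. If $(c,c_0)\ne0$, the identity forces $c\neq0$.
\end{lemma}

\begin{proof}
The identity is equivalent to $\p_cK=c_0$. By \eqref{eq:K},
\[
\p_cK=-\frac1\pi\int_{-\varrho}^{\varrho}\frac{\p_y(c\cdot\Phi)}{\sqrt{\varrho^2-y^2}}\,dy .
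\]
Expanding in powers of $\varrho$, this equals $c_0$ exactly when the even part of $\p_y(c\cdot\Phi)$ is $-c_0$. The last claim holds because $\p_Kh_T>0$.
\end{proof}

\subsection{Relations among the fast frequencies}

In the next two lemmas $m=e^{\beta x}$ with $\beta\neq0$, and $c(T)$ is an analytic curve in $\R^n\setminus\{0\}$, defined on an interval.

\begin{lemma}\label{lem:zero}
If $c(T)\cdot\Phi$ is even for all $(T,J)$, then $\omega$ is R-degenerate.
\end{lemma}

\begin{proof}
Use $t=-U_x$ as a coordinate in place of $x$, so that $x=X(t,J)$. Then $\p_t\Lambda(t,J)=X$ and $\p_J\Lambda(t,J)=\p_JU(J,X)$. Put
\[
\varphi(t,T,J)=\p_{c(T)}\Lambda(t,J),\qquad z=t-T,\qquad \Lambda_k=\p_T^k\Lambda(T,J),
\]
and note that $\Lambda_2=-1/U_{xx}\neq0$. If $\varphi\equiv0$, then $c(T)\cdot\omega\equiv0$ and we are done. Suppose instead that
\[
\varphi=\nu z^N+\nu_1z^{N+1}+\cdots,\qquad \nu(T,J)\not\equiv0 .
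\]
Thus $N!\,\nu=\p_c\Lambda_N$ and $(N+1)!\,\nu_1=\p_c\Lambda_{N+1}$, where $c=c(T)$.

By hypothesis $c\cdot\Phi$ is an analytic function of $y^2/2$. So is its derivative with respect to $y^2/2$, which is $-e^{\beta X(t,J)}\varphi/z$. We have
\[
X(t,J)=\Lambda_1+\Lambda_2z+\cdots,\qquad
y^2=-\Lambda_2z^2\Bigl(1+\frac{2\Lambda_3}{3\Lambda_2}z+\cdots\Bigr).
\]
Hence $N$ is odd, and comparison of the first two coefficients gives
\begin{equation}\label{eq:nu}
\nu_1\Lambda_2=\nu\Bigl(\frac{N-1}3\Lambda_3-\beta\Lambda_2^2\Bigr).
\end{equation}

The function $\p_{c(T_1)}\cdots\p_{c(T_l)}\Lambda(t,J)$ is divisible by each $(t-T_i)^N$, and hence by their product. So it vanishes to order $lN$ on the diagonal $T_1=\dots=T_l=t$. That is,
\begin{equation}\label{eq:weights}
\p_{c^{(j_1)}}\cdots\p_{c^{(j_l)}}\Lambda_k=0\qquad\text{if }\ k+j_1+\dots+j_l<lN,
\end{equation}
where $c^{(j)}$ is the $j$-th derivative of $c$ at $T$.

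If $N=1$, then \eqref{eq:nu} reads $\p_c\Lambda_2=-2\beta\nu\Lambda_2$. By \eqref{eq:weights}, $\p_c\nu=0$ and $\p_c^3\Lambda_2=0$. So $(2\beta\nu)^3\Lambda_2=0$, a contradiction.

If $N\ge3$, let $v=c^{(N-2)}$. By \eqref{eq:weights},
\[
\p_v\nu=\p_v\nu_1=\p_v^2\Lambda_2=\p_v^2\Lambda_3=0,
\]
while $\p_v\Lambda_2=\p_T^{N-2}\p_t^2\varphi|_{t=T}=-N!\,\nu$. Applying $\p_v^2$ to \eqref{eq:nu} gives $\beta\nu^3=0$, again a contradiction.
\end{proof}

\subsection{Relations that involve the thermostat frequency}

We need the following theorem of Ax \cite[Theorem 3]{Ax}. \emph{If $u_1,\dots,u_N$ are analytic functions on an interval, linearly independent over $\Q$ modulo constants, then the field $\C(u_1,\dots,u_N,e^{u_1},\dots,e^{u_N})$ has transcendence degree at least $N+1$ over $\C$.}

\begin{lemma}\label{lem:one}
The function $c(T)\cdot\Phi+y$ cannot be even for all $(T,J)$.
\end{lemma}

\begin{proof}
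Suppose that it is. Let $\iota(T,J,x)$ be the involution $y\mapsto-y$, written in the coordinate $x$. After shrinking the domain of $(T,J)$, it is defined on a fixed $x$-interval that contains every $X(T,J)$. We have
\begin{gather}
U(J,\iota)+T\iota=U(J,x)+Tx,\label{eq:i1}\\
c(T)\cdot\Phi(J,\iota)=R,\qquad\text{where }R=c(T)\cdot\Phi(J,x)+2y.\label{eq:i2}
\end{gather}
On a smaller interval there is a relation $c^{(l)}=\sum_{k<l}a_k(T)c^{(k)}$, with $l\ge1$ and analytic $a_k$.

\emph{Step 1: $\iota$ satisfies a polynomial equation.} Fix $J$. Where $y\neq0$, use $T$ and $E=U+Tx$ as coordinates. For a constant $\lambda$, put $D_\lambda=\p_T+\lambda\p_E$. By \eqref{eq:i1}, $\iota$ is constant along the straight line through $(T,E)$ with direction $(1,\iota)$. So \eqref{eq:i2} gives $D_\lambda^kR=c^{(k)}\cdot\Phi(J,\iota)$ at $\lambda=\iota$. Therefore $\iota$ is a root of the polynomial
\[
\Pi(\lambda)=D_\lambda^lR-\sum_{k<l}a_kD_\lambda^kR .
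\]
Its leading coefficient is $\p_E^lR$. This is not identically zero, because $R$ is the sum of an analytic function of $E$ and of $y=\pm\sqrt{2(E-\Lambda)}$.

Replace $\Pi$ by a suitable $\lambda$-derivative, so that $\Pi(\iota)\equiv0$ and $\Pi'(\iota)\not\equiv0$. Then shrink the domain of $(T,J)$ so that, for each $(T,J)$, $\Pi'(\iota)$ is a non-zero function of $x$.

\emph{Step 2: $\iota$ and $e^{\beta\iota}$ are algebraic over a fixed field.} Fix $J$. Let $\mathcal K$ be the field of functions of $x$ generated over $\C$ by $x$ and by the partial derivatives of $U$ and $\Phi$, in $(J,x)$, of orders $0,\dots,l+1$. It is finitely generated and does not depend on $T$.

Now fix $T$. We have $y^2\in\mathcal K$, and
\[
\p_E=(U_x+T)^{-1}\p_x,\qquad \p_T|_E=\p_T|_x-x\,\p_E .
\]
So the coefficients of $\Pi$, and their first derivatives in $(J,x)$, lie in $\mathcal K(y)$. Hence $\iota$ is algebraic over $\mathcal K$. By implicit differentiation, so are $\iota_x$ and $\p_c\iota$. Differentiating \eqref{eq:i1} and \eqref{eq:i2} gives
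\[
(\p_cU)(J,\iota)=\p_cU(J,x)-(U_x+T)\,\frac{\p_c\iota}{\iota_x},\qquad
e^{\beta\iota}\,(\p_cU)(J,\iota)\,\iota_x=R_x .
\]
At $x=X$ we have $\iota_x=-1$. Also $\p_cU\neq0$ there, since $\p_y(c\cdot\Phi)=-1$ at $y=0$. So $e^{\beta\iota}$ is algebraic over $\mathcal K$ too.

\emph{Step 3: $U$ is quadratic in $x$.} Let $T$ vary. By Ax's theorem, the functions $\beta\iota(T,J,\cdot)$ span a finite-dimensional $\Q$-vector space modulo constants. So only countably many functions $\iota_x(T,J,\cdot)$ occur. By continuity, $\iota_x$ is independent of $T$.

But $\iota_x=-1$ at $x=X(T,J)$, and this point sweeps out an interval. Hence $\iota=2X-x$, and \eqref{eq:i1} gives $U_{xxx}(J,X)=0$. As $(T,J)$ ranges over an open set, $U_{xxx}\equiv0$.

Now $y$ is a multiple of $z=x-X$, and $\p_cU$ is a polynomial $g(z)$. The hypothesis says that $e^{\beta z}g(z)+e^{-\beta z}g(-z)$ is a non-zero constant. This is impossible for $\beta\ne0$.
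\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bertrand}]
Suppose first that $\Omega_2$ is not a multiple of a power of $s$, and that $\p_ch_T+c_0\p_Kh_T=0$ with $c\ne0$. The substitution $(J,x)\mapsto(e^\lambda J,x+\lambda)$ preserves $U$, $y$ and $e^x\p_JU=\omega(e^{-x}J)$. So by Lemma~\ref{lem:even}, the function
\[
\Omega_2(e^{x+\lambda})^{-1/2}f+c_0,\qquad\text{where } f=c\cdot\omega(e^{-x}J)\,x_y,
\]
is odd for all small $\lambda$. Since $\Omega_2$ is not constant, evaluation at $y=0$ gives $c_0=0$. Since $\omega$ is R-non-degenerate, $f\not\equiv0$ for some $J$. The quotient $\Omega_2(e^{x+\lambda})/\Omega_2(e^x)$ is then even, so its derivative vanishes at $x=X$ for every small $\lambda$. This makes $s\Omega_2'/\Omega_2$ constant, a contradiction.

Otherwise $m$ is a multiple of $e^{\beta x}$, and $\beta\neq0$ because $\Omega_2$ is not a multiple of $s^2$. The constant factor only rescales $K$, so we take it to be $1$. The map $\nabla h_T$ is R-degenerate exactly when the Gram matrix of its components, in $L^2$ of a small box, is singular. This matrix is analytic in $T$. If the theorem fails, it is singular for all $T$, and on some interval it has a non-zero analytic null vector $(c(T),c_0(T))$. After shrinking the interval and normalizing, $c_0\equiv0$ or $c_0\equiv1$. Lemmas~\ref{lem:even}, \ref{lem:zero} and \ref{lem:one} exclude both cases.
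\end{proof}

\begin{remark}
Theorem~\ref{thm:bertrand} is false for $\Omega_2=s^2$. Let $\ell(I)=\ln I_3+I_1/I_3$ and $G=\ell^2/2-I_2/I_3$. Then $dG$ is R-non-degenerate, but $h_T=T\ell(J)-J_2/J_3+K-T^2/2$ is constant in the direction $c=(1,T,0)$.
\end{remark}

\section{Singly-Thermostated, Integrable Hamiltonians}

\subsection{Transversality and Diophantine points}

Let $f$ be analytic and R-non-degenerate. For each unit vector $e$, the function $e\cdot f$ vanishes to finite order at every point. By compactness, on each compact set there are $\mu\ge1$ and $c>0$ such that
\begin{equation}\label{eq:trans}
\max_{|\alpha|\le\mu}|\p^\alpha(e\cdot f)|\ge c\qquad\text{for all unit vectors }e .
\end{equation}

\begin{lemma}\label{lem:dio}
If $f$ is analytic and R-non-degenerate, then almost every point has a Diophantine image. If the domain is an interval, the other points form a set of Hausdorff dimension zero.
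\end{lemma}

\begin{proof}
Work on a compact box. By \eqref{eq:trans} and Lemma~\ref{lem:sub}, the set $\{|k\cdot f|\le|k|^{-\tau}\}$ has measure $O(|k|^{-\tau/\mu})$. On an interval, it is covered by boundedly many intervals of that length. A point with non-Diophantine image lies in infinitely many of these sets, for every $\tau$. Sum over $k$ and let $\tau\to\infty$.
\end{proof}

\subsection{A normal form}

The shift $\psi/\eps$ in Lemma~\ref{lem:aa} is large, so it destroys uniform analyticity in $\phi$. For this reason we average over $\theta$ first, to very high order, as in Arnol'd's treatment of adiabatic invariants \cite{Ar2}. Write $\tO(\eps^j)$ for a quantity bounded by $C\eps^j(\ln Q)^C$, with $C$ independent of $\eps$.

\begin{lemma}\label{lem:nf}
Let $I_0\in B^+$ and $T=\kappa(I_0)$. Assume that $|k\cdot\omega(I_0)|\ge\gamma|k|^{-\tau}$ for all $k\in\Z^n\setminus\{0\}$. Let $b>\tau+1$ and $r=(\ln Q)^{-b}$. There is a $\varsigma>0$ such that, for any $M$ and $R$ and all large $Q$, a real-analytic symplectic map on the complex domain
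\[
|\operatorname{Im}\theta|<\varsigma,\qquad |J-I_0|,\ |s-1|,\ |\sigma|<Rr
\]
transforms $\bH$ into $\bH_0+g(J,s,\sigma)+f$, with $g=\tO(\eps)$ and $f=\tO(\eps^M)$. The map differs from the identity by $\tO(\eps)$.
\end{lemma}

\begin{proof}
Start on the domain with $(2\varsigma,R+M)$ in place of $(\varsigma,R)$, where $\varsigma$ is so small that $P$ is holomorphic and bounded there. Choose $b'$ with $1<b'<b/(\tau+1)$, and put $N=(\ln Q)^{b'}$. On this domain $\p_J\bH_0=\omega(I_0)+O(r)$, and $N^{\tau+1}r\to0$. So
\[
|k\cdot\p_J\bH_0|\ge\tfrac12\gamma N^{-\tau}\qquad\text{for }0<|k|\le N .
\]
Suppose that $\bH$ has been brought to the form $\bH_0+g_j+f_j$, where $g_j=\tO(\eps)$ is independent of $\theta$ and $f_j=\tO(\eps^j)$. This holds for $j=1$ by Lemma~\ref{lem:exact}. Let $\chi=\tO(\eps^j)$ be the trigonometric polynomial for which $\p_J\bH_0\cdot\p_\theta\chi$ cancels the harmonics of $f_j$ with $0<|k|\le N$. Apply its Lie transform, giving up $\varsigma/M$ in the width and $r$ in the radius. Add the mean of $f_j$ to $g_j$.

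The new remainder consists of the Fourier tail of $f_j$, the terms $\eps\{\bH_0,\chi\}_{\sigma,s}$ and $\{g_j+f_j,\chi\}$, and a Taylor remainder quadratic in $\chi$. The tail is smaller than any power of $\eps$, because $b'>1$. Each Cauchy estimate costs a power of $\ln Q$, so the other terms are $\tO(\eps^{j+1})$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm:point}
Let $I_0\in B^+$ and $T=\kappa(I_0)$, and let $\Omega_2$ be arbitrary. If $\omega(I_0)$ is Diophantine and $\nabla h_T$ is R-non-degenerate near $(I_0,0)$, then $I_0$ is a KAM point.
\end{theorem}

\begin{proof}
Let $\mu$ be given by \eqref{eq:trans} for $\nabla h_T$ near $(I_0,0)$, and let $M$ be given by Theorem~\ref{thm:kam}. Apply Lemma~\ref{lem:nf} to order $M+1$, with $R$ to be chosen, and put $\mathcal E=\bH_0+g$.

Substitute $(J-I_0,s-1,\sigma)=r(J',s',\sigma')$. As $Q\to\infty$, the function $r^{-2}(\mathcal E-\Lambda(T,J))$ converges, uniformly on the re-scaled complex domain, to
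\[
\tfrac12\Omega_2(1)\,\sigma'^2+\tfrac12Z\kappa(I_0)\,\bigl(s'-\p_JX(T,I_0)\cdot J'\bigr)^2 .
\]
It differs from $r^{-2}(\bH_0-\Lambda)$ by $\tO(\eps)$. On a compact annulus of regular closed level curves, angle-action variables are given by quadratures. They therefore extend to a fixed complex neighbourhood and depend analytically on the hamiltonian.

Fix $R_1$ large and $\delta>0$ small, and take $R$ large compared with $R_1$. We obtain the variables of Lemma~\ref{lem:aa} for $\mathcal E$ over the box
\[
D=\{\,|J-I_0|_\infty\le R_1r,\quad \delta r^2\le K\le R_1r^2\,\}.
\]
They are holomorphic on a complex neighbourhood of width $c\,r^2$, and $\psi$ and its first derivatives are $\tO(1)$. In these variables $\mathcal E=\tilde h(J,K)$, with $\tilde h-h_T=\tO(\eps)$. By Cauchy's estimates the same bound holds in $C^{\mu+1}(D)$. So $\nabla\tilde h$ satisfies \eqref{eq:trans} on $D$, with constant $c/2$.

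On the complex $\eps^3$-neighbourhood of $\T^{n+1}\times D$, the imaginary part of $\theta=\vartheta+\psi/\eps$ is $\tO(\eps^2)$. Hence $|f|\le\eps^M$ there. By Theorem~\ref{thm:kam}, KAM tori cover $\T^{n+1}\times D$ up to a set of measure $\eps$.

Finally, in the coordinates $(\theta,J,s,\sigma)$ the volume of $\mathcal N_r$ is comparable to $r^{n+2}$, which is much larger than $\eps$. All the changes of variables preserve volume. For $R_1$ large, the image of $\T^{n+1}\times D$ contains all of $\mathcal N_r$ except the part with $K<\delta r^2$, which is a fraction $O(\delta)$. Since $\delta$ is arbitrary, $I_0$ is a KAM point.
\end{proof}

\begin{remark}
Suppose that \eqref{eq:rescaled} is R-non-degenerate on a connected piece of $\{\kappa=T\}$. Then so are $\nabla h_T$ and the restriction of $\omega$ to that piece. By Lemma~\ref{lem:dio}, almost every point of the piece is a KAM point. This recovers the tori of \cite[Theorem 1.3]{B4}.
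\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cover $B^+$ by countably many of the neighbourhoods in Theorem~\ref{thm:bertrand}. Outside countably many level sets of $\kappa$, every point of $B^+$ then satisfies the second hypothesis of Theorem~\ref{thm:point}. By Lemma~\ref{lem:dio}, almost every point satisfies the first. This proves the first claim.

Next cover $B^+$ by countably many analytic charts $(T,z)\in\mathcal I\times\R^{n-1}$, where $T=\kappa$ and $\mathcal I$ is an interval. In each chart, choose $n$ points with distinct values of $T$ at which the vectors $\omega$ are linearly independent. Pass a polynomial curve $z=z(T)$ through them. Along this curve $\omega$ is R-non-degenerate. By Lemma~\ref{lem:dio}, it is Diophantine for all $T\in\mathcal I$ outside a set of Hausdorff dimension zero. This proves the second claim.
\end{proof}

\section{Examples}

\subsection{Harmonic oscillators and low temperatures}

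We prove Theorem~\ref{thm:low}. Choose coordinates on $M$, centred at $q_0$, in which the quadratic part of $H$ is $H_2=\frac12\sum(\rho_j^2+\omega_j^2q_j^2)$, and assume $V(q_0)=0$. Divide $q$, $\rho$ and $\xi$ by $\sqrt T$. Then \eqref{eq:NH} becomes the same system at temperature $1$, with coupling and hamiltonian
\[
\eps=\sqrt{T/Q},\qquad H_2+\eps Q^{1/2}H_3+\eps^2QH_4+\cdots .
\]
Here $H_j$ is homogeneous of degree $j$. In case (1), $H_j=0$ for $j\ge3$.

The measure ${\bf P}_T$ converges in total variation to a fixed Gaussian measure, or equals it. So it suffices to show that the KAM tori of $\bH$ cover any given compact set of $(q,\rho,s,\xi)$-space, up to a measure that tends to $0$ with $\eps$. The projection of \S1.1 then gives the theorem.

In the angle-action variables of $H_2$ we have $W=\frac12q\cdot\rho=\frac12\sum I_j\sin2\theta_j$. With $L=\omega\cdot J$, \eqref{eq:exact} becomes
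\[
\bH=\bH_0+\eps\bigl(\sigma W+Q^{1/2}H_3\bigr)+\eps^2\bigl(\tfrac12W^2+QH_4\bigr)+\cdots,\qquad \bH_0=\frac Ls+\ln s+\frac{\sigma^2}2 .
\]
Each coefficient is a trigonometric polynomial in $\theta$.

All the level curves of $\bH_0$ in the $(s,\sigma)$-plane are closed, so $\bH_0=h_0(L,K)$ for all $L>0$ and $K\ge0$. The gradient of $h_0$ in $(L,K)$ is R-non-degenerate. Indeed, Lemma~\ref{lem:even} applies with $\Phi=x$. A relation would make the width of the well $Le^{-x}+x$ at height $E$ proportional to $\sqrt{E-\Lambda}$, and by analyticity this would hold for all $E$. But the width grows linearly in $E$.

Fix a compact box $D_0\subset\{J_j>0,\ K>0\}$. Let $\mu$ be given by \eqref{eq:trans} for $\nabla h_0$ on $D_0$, and let $M$ exceed the exponent in Theorem~\ref{thm:kam}. Call a harmonic $k$ \emph{resonant} if $k\cdot\omega=0$.

\subsubsection{The non-resonant harmonics}

We have $\{\bH_0,\chi\}=s^{-1}\omega\cdot\p_\theta\chi+O(\eps)$, and only finitely many harmonics occur at each order. So finitely many Lie transforms bring $\bH$ to the form
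\[
\bH_0+\eps^2\bH_2+\sum_{3\le j<M}\eps^j{\bf R}_j+O(\eps^M)
\]
on a fixed complex neighbourhood of any given compact set. Here $\bH_2$ and the ${\bf R}_j$ are trigonometric polynomials with resonant harmonics only. There is no term of order $\eps$, because $W$ and $H_3$ have no resonant harmonics.

Let $\eps\chi_1$ be the first generator. Then $\bH_2$ is the resonant part of
\[
\tfrac12W^2+QH_4+\tfrac12\{\sigma W+Q^{1/2}H_3,\chi_1\}_{J,\theta}+\{\bH_0,\chi_1\}_{\sigma,s}.
\]
The last term has only the harmonics of $\chi_1$, so it contributes nothing. Neither do the terms in $\sigma Q^{1/2}$, which are cubic in $(q,\rho)$. The term in $\sigma^2$ is a sum of quadratic forms in the pairs $(q_j,\rho_j)$, so it contributes $\sigma^2\ell(I)$ with $\ell$ linear. The terms in $Q$ are quartic, and they contribute $Q\mathcal B(I)$ for a quadratic form $\mathcal B$ independent of $Q$. In case (1), $\mathcal B=0$. Since the $\omega_j$ are distinct, $\frac12W^2$ contributes its mean $|I|^2/16$. Thus
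\[
\bH_2=s^{-2}\mathcal A(J)+s^{-1}\sigma^2\ell(J),\qquad \mathcal A(J)=\tfrac1{16}|J|^2+Q\,\mathcal B(J).
\]
The determinant of $\mathcal A$ restricted to $\omega^\perp$ is a polynomial in $Q$ of degree at most $n-1$, and it is non-zero at $Q=0$. Its roots are the exceptional masses. From now on, $\mathcal A|\omega^\perp$ is non-degenerate.

\subsubsection{The remaining angles}

Apply Lemma~\ref{lem:aa} to $\bH_0$. The shift $\psi/\eps$ is parallel to $\omega$, so it does not affect resonant harmonics. The remainder is still $O(\eps^M)$ on the complex $\eps^2$-neighbourhood of $\T^{n+1}\times D_0$.

Let $h_2$ be the mean of $\bH_2$ over $\phi$. The means of $s^{-2}$ and $\sigma^2/s$ depend only on $(L,K)$. Hence
\begin{equation}\label{eq:h2}
\p_c\p_{c'}h_2=\langle s^{-2}\rangle\,\p_c\p_{c'}\mathcal A\qquad\text{for }c,c'\in\omega^\perp .
\end{equation}

If $\chi$ has only resonant harmonics, then $\{h_0,\chi\}=\eps\,\p_Kh_0\,\p_\phi\chi$. So for $j=2,\dots,M-1$ in turn, a generator of order $\eps^{j-1}$ replaces the term of order $\eps^j$ by its mean over $\phi$. It changes no other term of order $\le j$.

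After this, take generators that are resonant and independent of $\phi$. They commute with $h_0$. For $j=3,\dots,M-1$ in turn, such a generator of order $\eps^{j-2}$ replaces the term of order $\eps^j$ by its mean over $\vartheta$, through its bracket with $\eps^2h_2$. The other new terms have order at least $\min(j+1,2j-2)=j+1$. The divisors are the functions $\p_kh_2$, for finitely many non-zero resonant $k$. By \eqref{eq:h2}, none vanishes identically.

Finitely many boxes $D$, on which no divisor vanishes, cover $D_0$ up to a set of arbitrarily small measure. Over each of them the hamiltonian is now $\tilde h(J,K)+f$, where
\[
\tilde h=h_0+\eps^2h_2+O(\eps^3)
\]
on a fixed complex neighbourhood. The Lie transforms are real and have bounded derivatives, so $f=O(\eps^M)$ on the complex $\eps^3$-neighbourhood of $\T^{n+1}\times D$.

\subsubsection{Transversality}

Write a unit vector as $e=(c+\lambda\omega,\lambda_0)$ with $c\in\omega^\perp$. If $|\lambda|+|\lambda_0|\ge\eps$, then some derivative of $\p_eh_0$ of order $\le\mu$ is at least a constant times $\eps$. The same then holds for $\p_e\tilde h$. Otherwise $|c|\ge1/2$. For $c'\in\omega^\perp$ we have $\p_{c'}h_0=0$, and so
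\[
\p_{c'}\p_e\tilde h=\eps^2\,\p_{c'}\p_ch_2+O(\eps^3).
\]
By \eqref{eq:h2}, this is at least a constant times $\eps^2$ for a suitable unit vector $c'$.

So Theorem~\ref{thm:kam} applies on each box. The changes of variables preserve volume, and the Lie transforms move $(J,K)$ by $O(\eps)$. Since $D_0$ was arbitrary, Theorem~\ref{thm:low} follows. \qed

\subsection{A degenerate system without KAM tori}

We prove Proposition~\ref{prop:sharp}(1). Let
\[
H=\tfrac12\bigl(p_1^2+(p_2-q_1)^2\bigr),
\]
which describes a charge in a constant magnetic field. It commutes with $\frac12(p_2^2+(q_2-p_1)^2)$, and the two functions define a proper map. Here $G=I_1=\kappa=Z\kappa$, so every temperature has elliptic thermostatic equilibria.

The momentum $p_2$ is a first integral of $\bH$. It is constant on any KAM torus, since the orbits there are dense. The torus is Lagrangian, so it is tangent to the hamiltonian vector field $\p_{q_2}$ of $p_2$. This contradicts its compactness. \qed

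\begin{remark}
The same argument applies to the isotropic oscillator in $\R^3$. Every KAM torus of $\bH$ is rotation-invariant and has constant angular momentum, so it lies in the null set $q\times p=0$. Hence the equal-frequency case cannot be covered by the argument of \S5.1.
\end{remark}

\subsection{An exceptional temperature}

We prove Proposition~\ref{prop:sharp}(2). On $T^*\T^2$, let $w(q_1)=\frac12\sin q_1$, $\theta=q$ and $I=(p_1-w'(q_1),p_2)$, so that $W=w(\theta_1)$. On $B=\{I_1<1,\ I_2>0\}$ put
\[
G=\ln(1-I_1)+\frac{I_2}{1-I_1}.
\]
Then $\det d^2G=-(1-I_1)^{-4}$, and $\kappa=Z\kappa=1$ at $I=(0,1)$. For $T=1$, Lemma~\ref{lem:exact} gives
\[
\bH=v(u)+\frac{S^2}{2Q},\qquad u=s-J_1,\qquad v(u)=\ln u+\frac{J_2}u,
\]
where $S=\hat S+w(\theta_1)$ and $\hat S=\sigma/\eps$ is conjugate to $s$. Hamilton's equations show that $J_2$ and $\zeta=\theta_1-\hat S$ are constant, and that
\[
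\dot s=S/Q,\qquad \dot u=(1+w')S/Q,\qquad \dot S=-(1+w')v'(u).
\]
So $(u,S)$ moves periodically around an oval $\bH=E$. Let $\Theta$ be the inverse of $\theta_1\mapsto\theta_1+w(\theta_1)$. Then $\theta_1=\Theta(S+\zeta)$, and in one period $s$ changes by
\[
\oint\frac{du}{1+w'}=\oint\Theta'(S+\zeta)\,du=\pm\iint_{\bH\le E}\Theta''(S+\zeta)\,dS\,du .
\]
This is analytic in $(J_2,\zeta,E)$ for $E>\min v$. It is non-zero for small ovals when $\Theta''(\zeta)\neq0$. So it is non-zero almost everywhere, and almost every orbit leaves every compact set. \qed

\section{Properly Degenerate KAM Theory}

The source \cite{B4} relies on the theorem of Chierchia \& Pusateri \cite{CP}. We need a version in which the domain of analyticity shrinks with $\eps$, and we can afford a very small perturbation. The proof is Arnol'd's iteration \cite{Ar1}, with the measure estimates of Pyartli \cite{Py} and R\"ussmann \cite{Ru}. It contains no new idea, and is included to make the dependence on $\eps$ explicit. Pyartli's inequality says that if $|g^{(j)}|\ge a$ on an interval, with $j\ge1$, then $\{|g|\le\delta\}$ has measure at most $C_j(\delta/a)^{1/j}$.

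\begin{lemma}\label{lem:sub}
Let $\Gamma\geq1$, and let $D\subset\R^d$ be a box of diameter at most $\Gamma$. Assume that $\|g\|_{C^{\mu+1}(D)}\le\Gamma$ and that $\max_{|\alpha|\le\mu}|\p^\alpha g|\ge1/\Gamma$ on $D$. Then for $0<\delta\le1$ the set $\{|g|\le\delta\}$ has measure at most $C\Gamma^C\delta^{1/\mu}$, where $C=C(d,\mu)$. If $d=1$, it is covered by $C\Gamma^C$ intervals of that length.
\end{lemma}

\begin{proof}
Cut $D$ into at most $C\Gamma^{3d}$ boxes of diameter at most $c\,\Gamma^{-2}$, with $c$ small. On each of them $|\p_e^jg|\ge c'/\Gamma$ for some unit vector $e$ and some $j\le\mu$. If $j\ge1$, use Pyartli's inequality and Fubini's theorem. If $j=0$, the set misses the box unless $\delta\ge c'/\Gamma$, and then the bound is trivial. For $d=1$, Rolle's theorem bounds the number of intervals.
\end{proof}

\begin{theorem}\label{thm:kam}
Given $n$ and $\mu$, there is an $M$ with the following property, for each $C_0$ and all sufficiently small $\eps$. Let $D\subset\R^{n+1}$ be a closed box of diameter at most $C_0$. Let $h(J,K)$ and $f(\vartheta,\phi,J,K)$ be real analytic on the complex $\eps^3$-neighbourhood of $\T^{n+1}\times D$, with $|h|\le C_0$ and $|f|\le\eps^M$. Assume that
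\[
\max_{|\alpha|\le\mu}|\p^\alpha\p_eh|\ge\eps^3\quad\text{on $D$, for every unit vector }e .
\]
Then the KAM tori of $h+f$, for the symplectic form \eqref{eq:form}, cover $\T^{n+1}\times D$ up to a set of measure $\eps$.
\end{theorem}

\begin{proof}
Put $d=n+1$, $\varphi=(\vartheta,\phi)$, $A=(J,K/\eps)$ and $\eta=\eps^{\mu+4}$. In the canonical variables $(\varphi,A)$, the diameter of $D$ and $|h|$ are at most $1/\eta$, the functions are analytic on the $\eta$-neighbourhood, and the transversality constant is at least $\eta$. Take $M=N(\mu+4)$, so that $|f|\le\eta^N$. We choose an exponent $L$ first, and then $N$. Constants $C$ never depend on $N$. Put
\[
\delta_j=\eta^{(3/2)^j},\qquad s_j=\tfrac12(1+2^{-j})\eta,\qquad r_0=\eta/2,\qquad r_{j+1}=\delta_j^{L+6}.
\]
We construct closed sets $D=D_0\supset D_1\supset\cdots$ and symplectic maps $\Psi_j$ such that
\[
(h+f)\circ\Psi_j=h_j(A)+f_j,\qquad |f_j|\le\delta_j^N
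\]
on $\mathcal D_j=\{|\operatorname{Im}\varphi|<s_j,\ \operatorname{dist}(A,D_j)<r_j\}$. Here $h_j=h+\sum_{i<j}\bar f_i$, and $\bar f_i$ is the mean of $f_i$ over $\varphi$.

\emph{The resonances.} Let
\[
D_{j+1}=\{A\in D_j:\ |k\cdot\nabla h_j(A)|\ge\delta_j^L\ \text{ for }0<|k|\le\delta_j^{-2}\}.
\]
Multiply each $\bar f_i$ by a smooth cut-off that equals $1$ near $D_i$ and is supported within $r_i/2$ of it. The product has $C^{\mu+2}$ norm at most $\delta_i^{N-C}$. So, for $N$ large, $h_j$ agrees near $D_j$ with a function on $D$ that is $\eta^2$-close to $h$ in $C^{\mu+2}$. Lemma~\ref{lem:sub}, with $\Gamma=\eta^{-\mu-4}$, gives
\[
|D_j\setminus D_{j+1}|\le\eta^{-C'}\delta_j^{-2d+L/\mu},
\]
where $C'$ depends only on $d$ and $\mu$. Fix $L$ so that this is at most $\delta_j^2$.

\emph{The iterative step.} The Hessian of $h_j$ is $O(\eta^{-3})$ within $r_j/2$ of $D_j$. So the above divisors remain at least $\delta_j^L/2$ within complex distance $3r_{j+1}$ of $D_{j+1}$. Let $\chi_j$ be the trigonometric polynomial for which $\nabla h_j\cdot\p_\varphi\chi_j$ cancels the harmonics of $f_j$ with $0<|k|\le\delta_j^{-2}$. Then $|\chi_j|\le\delta_j^{N-C}$.

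Since $s_j-s_{j+1}\ge\delta_j^{3/2}$, each Cauchy estimate costs a fixed power of $\delta_j$. So the Lie transform $\Phi_j$ of $\chi_j$ maps $\mathcal D_{j+1}$ into $\mathcal D_j$, and it is $\delta_j^{N-C}$-close to the identity in $C^1$. Put $\Psi_{j+1}=\Psi_j\circ\Phi_j$. The new remainder consists of the Fourier tail of $f_j$ and of terms quadratic in $(f_j,\chi_j)$. Hence
\[
|f_{j+1}|\le\delta_j^{N-C}\exp(-\delta_j^{-1/2}/4)+\delta_j^{2N-C}\le\delta_{j+1}^N
\]
if $N>2C$ and $\eta$ is small.

\emph{The limit.} Let $D_\infty=\bigcap D_j$. The derivatives of the $\Psi_j$ stay close to the identity. So $\Psi_j$ converges uniformly on $\{|\operatorname{Im}\varphi|<\eta/2\}\times D_\infty$ to a map $\Psi$, which is $\eta^{N-C}$-close to the inclusion. For $A\in D_\infty$, $\Psi(\cdot,A)$ is an analytic embedding of a torus, which is Lagrangian as a limit of Lagrangian tori.

The vector field of $f_j$ tends to $0$ on $\T^d\times D_\infty$. So this torus is invariant and carries the linear flow with frequency $\omega_\infty=\lim\nabla h_j(A)$. We have $|k\cdot\omega_\infty|\ge\delta_j^L/2$ for $0<|k|\le\delta_j^{-2}$. Taking the least such $j$ for each $k$ shows that $\omega_\infty$ is Diophantine.

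Every neighbourhood of the compact set $\Psi(\T^d\times D_\infty)$ contains $\Psi_j(\T^d\times D_\infty)$ for large $j$, and $\Psi_j$ preserves volume. So this set has measure at least $(2\pi)^d(|D|-2\eta^2)$. It lies within $\eta^{N-C}$ of $\T^d\times D$. For $N$ large, it therefore covers $\T^d\times D$ up to measure $\eta$.
\end{proof}

\section{Conclusions}

For the Nos\'e, logistic and Winkler thermostats, R\"ussmann's condition on $H$ alone yields KAM tori under weak coupling, at all elliptic temperatures outside a set of dimension zero. For harmonic oscillators with distinct frequencies, the Nos\'e--Hoover tori carry almost all of the Gibbs measure. The following questions are not settled here.

\subsubsection*{1. Exceptional temperatures:}
The hamiltonian of \S5.3 is defined only on a toroidal cylinder. Can an R-non-degenerate, proper, mechanical hamiltonian, analytic on all of $T^*M$, have an elliptic temperature at which there are no tori for arbitrarily large masses?

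\subsubsection*{2. The size of the KAM region:}
When the direction of $\omega$ varies along rays, large oscillations of the thermostat carry the system through resonances, and this tends to destroy adiabatic invariants \cite{NV}. Is the logarithmic width in Theorem~\ref{thm:main} the true order of magnitude for such systems?

\subsubsection*{3. Degenerate systems and strong coupling:}
Theorem~\ref{thm:low} uses the term $\eps^2W^2/2$ to lift the degeneracy of the oscillators. For which other degenerate systems does this work? The question raised in \cite{B4} about the oscillator with $Q$ comparable to $T$ also remains open.

\end{document}
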